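\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\gate}[1]{\textsc{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bb}{box}

\title{Subexponential Algorithms for Planar Assembly Partitioning\\ with Connectivity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{connected-assembly-partitioning} problem, a set $A$ of $n$ interior-disjoint polygons has to be divided into two connected subassemblies, $S$ and $A\setminus S$, that come apart by one translation in a given direction. Agarwal, Aronov, Geft, and Halperin proved that the problem is NP-complete and solved it in $O(2^kn^2)$ time after preprocessing, where $k=|S|$. We give a deterministic algorithm that takes $2^{O(\sqrt k)}n^{O(1)}$ time after polynomial-time preprocessing, with no restriction on the polygons. It performs dynamic programming on a circle packing, and so avoids the logarithmic factors that the general methods for finding small patterns in planar graphs incur in the exponent. For unit-grid squares we go below the square root and obtain $2^{O(k^{1/3}\log k)}n^{O(1)}$ time. We complement the algorithms by reducing \textsc{3-SAT} with $m$ clauses to assemblies of $O(m^2)$ rectangles and of $O(m^3)$ unit-grid squares. Thus an exponent $o(\sqrt k)$ for rectangles, or $o(k^{1/3})$ for squares, would solve \textsc{3-SAT} in $2^{o(m)}$ time.
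\end{abstract}

\section{Introduction}\label{sec:intro}

A plan for assembling a product can be found by taking the finished product apart and reversing the motions. The basic step, \emph{assembly partitioning}, divides the parts into two groups that can be separated as rigid bodies. If the motion is a single translation, this step takes polynomial time~\cite{WL,HLW}. The groups found in this way may, however, consist of pieces that do not touch and therefore cannot be held by one hand. It is natural to insist that both groups be connected.

Wilson et al.~\cite{WKLL} asked whether the problem remains tractable with this constraint. Agarwal, Aronov, Geft, and Halperin~\cite{AAGH} showed that it becomes NP-complete, already for unit-grid squares. They also gave a branching algorithm that finds a removable group of at most $k$ out of $n$ polygons in $O(2^kn^2)$ time after preprocessing. We know of no later improvement. In this work we show that the dependence on $k$ can be made subexponential, and we relate the new exponents to the complexity of \textsc{3-SAT}.

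\paragraph{Our contributions.}
We use the terminology of~\cite{AAGH}. An \emph{assembly} $A$ consists of $n$ interior-disjoint polygons, its \emph{parts}, with $N$ vertices in total. Its \emph{adjacency graph} $\G=\G(A)$ joins two parts if they share a segment of positive length. A set of parts is \emph{connected} if it induces a connected subgraph of $\G$. Write $\compl S=A\setminus S$. A set $\emptyset\ne S\subsetneq A$ is a \emph{partition} in direction $\vec d$ if $S$ can be translated to infinity along $\vec d$ without meeting the interior of a part of $\compl S$. It is a \emph{connected partition} if, in addition, both $S$ and $\compl S$ are connected. Its \emph{size} is $|S|$. We always take $\vec d$ to be the $+y$-direction. In a \emph{grid square assembly}, every part is a cell of the axis-parallel unit grid.

Our main result (Section~\ref{sec:poly}) is a deterministic algorithm that finds a connected partition of size exactly $k$, if there is one, in time
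\[
N^{O(1)}+2^{O(\sqrt k)}n^{O(1)}.
\]
Trying the sizes in turn solves the ``at most $k$'' version within the same bound, and the version with no size constraint in $N^{O(1)}+2^{O(\sqrt n)}$ time. The range in which the running time is polynomial grows from $k=O(\log n)$ to $k=O(\log^2n)$.

Our second result (Section~\ref{sec:grid}) is a faster algorithm for grid square assemblies, with running time
\[
2^{O(k^{1/3}\log k)}n^{O(1)}.
\]

Finally, we account for the two roots. Through a layered variant of satisfiability (Section~\ref{sec:sat}), we reduce \textsc{3-SAT} with $m$ clauses to assemblies of $O(m^2)$ axis-parallel rectangles and of $O(m^3)$ unit-grid squares (Section~\ref{sec:hard}). For comparison, the reductions of~\cite{AAGH}, preceded by the usual quadratic planarization, yield $O(m^2)$ non-convex polygons and $O(m^4)$ squares. Under the Exponential Time Hypothesis (ETH)~\cite{IPZ}, our first exponent is therefore optimal, and the second is optimal up to the factor $\log k$. We state these lower bounds as reductions, because recent preprints announce subexponential algorithms that would contradict ETH; see, e.g.,~\cite{AfterETH}. None of our theorems assumes either the hypothesis or those results.

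\paragraph{Related work.}
Connected partitioning with many translations was shown to be NP-complete by Kavraki and Kolountzakis~\cite{KK}. For a single translation, Schmidt et al.~\cite{SMHBF} used monotone cuts to obtain polynomial-time algorithms for grid square assemblies with no holes or with convex holes.

Several general methods find a $k$-vertex pattern in a planar graph in time $2^{O(\sqrt k\,\mathrm{polylog}\,k)}n^{O(1)}$. They include the pattern covering of Fomin et al.~\cite{FLMPPS} and the later work of Nederlof~\cite{Ned}, of Bentert, Fomin, and Golovach~\cite{BFG}, and of Marx, Pilipczuk, and Pilipczuk~\cite{MPP}. Our problem also constrains the $n-k$ parts outside the pattern, and we want no logarithmic loss, so we take a geometric route. Cutting a circle packing at random goes back to the separator theorem of Miller et al.~\cite{MTTV}. The idea of choosing a separator for which only $2^{O(\sqrt n)}$ crossing patterns need be considered appears in the Euclidean TSP algorithm of de Berg et al.~\cite{BBKK}. Our algorithm for squares enumerates separators of a planar graph that is defined by the unknown solution, an idea used by Marx and Pilipczuk~\cite{MP} for Voronoi diagrams.

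\section{Satisfiability of Layered Networks}\label{sec:sat}

In this section we define the problem from which we reduce. A \emph{network} is a sequence of \emph{layers}, each of which is a left-to-right sequence of gates of the following types.
\begin{center}
\begin{tabular}{lccl@{\qquad\qquad}lccl}
gate&in&out&condition&gate&in&out&condition\\\hline
\gate{pass}&$a$&$z$&$z\le a$&\gate{or}&$a,b$&$z$&$z\le a\vee b$\\
\gate{copy}&$a$&$y,z$&$y\vee z\le a$&\gate{choice}&$a$&$y,z$&$y\wedge z\le a$\\
\gate{and}&$a,b$&$z$&$z\le a\wedge b$&\gate{test}&$a$&--&$a=1$\\
\gate{drop}&$a$&--&none&\gate{zero}&--&$z$&$z=0$
\end{tabular}
\end{center}
Inputs and outputs are called \emph{ports}. Each layer has as many outputs as the next has inputs, and a \emph{wire} joins the $j$th output to the $j$th input. The first layer has no inputs and the last has no outputs. The \emph{depth} is the number of layers, and the \emph{width} is the largest number of gates in a layer. The network is \emph{satisfiable} if its wires can be given Boolean values that meet all the conditions.

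\begin{lemma}\label{lem:network}
A \textsc{3-SAT} formula $\phi$ with $m$ clauses can be converted in polynomial time into a network of width and depth $O(m)$ that is satisfiable if and only if $\phi$ is.
\end{lemma}

\begin{proof}
\emph{Stage 1: a Boolean circuit.}
We first build an ordinary circuit with the same layered layout. Its gates are free inputs, identities, fan-outs, negations, conjunctions, and terminal gates that require the value $1$.

Two neighboring wires can be exchanged by a constant-size circuit of this kind~\cite{McC}. Indeed, for a binary operation $*$, fan-outs let us pass from $(a,b)$ to $(a,a*b,a*b,b)$ and then to $(a*(a*b),(a*b)*b)$. If $*$ is NAND, one more NAND gives $a\oplus b$. If $*$ is $\oplus$, the result is $(b,a)$.

Create one input per variable and fan it out to one wire per occurrence. Group the at most $3m$ wires by clause using odd--even transposition sort, which takes at most $3m$ rounds of disjoint exchanges of neighbors. Then evaluate the clauses and require each to be true. The width and depth are $O(m)$.

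\emph{Stage 2: two wires per bit.}
A pair of neighboring wires $(p,q)$ \emph{represents} a bit $x$ if $p\le x$ and $q\le\neg x$, and it does so \emph{exactly} if both are equalities. We replace each gate of the circuit by a constant-size piece of network with two properties. First, if its conditions hold and its inputs represent some bits, then its outputs represent a correct result of the gate on those bits. Second, every correct input--output combination of the gate can be realized with exact representations.

A \emph{guess} is a \gate{zero} followed by a \gate{choice}. At most one of its two outputs is $1$, so it implements a free input. A terminal gate is implemented by a \gate{test} on $p$ and a \gate{drop} on $q$. A \emph{check} of two neighboring wires is an \gate{or} followed by a \gate{test}.

Suppose that $(p,q)$ represents $x$. Insert a guess $(u,v)$ between $p$ and $q$, and copy all four wires to obtain $p,p,u,u,v,v,q,q$. Check the second and third wires, and also the sixth and seventh. If $u=1$, then $v=0$, so $q=1$ and $x=0$. Likewise $v=1$ implies $x=1$. The four remaining wires are therefore bounded by $(x,\neg x,x,\neg x)$, and equality is attainable if $(p,q)$ is exact. This implements fan-out. Dropping the first and last of the four wires implements negation.

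For the conjunction of $x$ and $y$, negate the second pair and apply \gate{or} to the two middle wires. This leaves wires bounded by $(x,\neg x\vee\neg y,y)$. To their right, guess a bit $z$, fan it out twice, and drop the first wire, leaving wires bounded by $(\neg z,z,\neg z,z,\neg z)$. Three nested checks enforce
\[
y\vee\neg z,\qquad \neg x\vee\neg y\vee z,\qquad x\vee\neg z,
\]
that is, $z=x\wedge y$. The remaining pair represents $z$.

Pad the pieces with \gate{pass} gates to a common depth. The lemma follows from the two properties by induction on the layers.
\end{proof}

\paragraph{Serving wires.}
We restate satisfiability as an orientation problem, in the manner of constraint logic~\cite{HD}. Say that a gate \emph{serves} its outputs of value $1$ and its inputs of value $0$. The conditions then specify which sets of ports a gate is \emph{permitted} to serve:
\begin{itemize}
\item \gate{pass}, \gate{copy}, \gate{and}, and \gate{drop} may not serve both an input and an output;
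\item \gate{or} and \gate{choice} may not serve all three ports;
\item \gate{test} and \gate{zero} may not serve their port.
\end{itemize}
Subsets of permitted sets are permitted. Hence a network is satisfiable if and only if the gates can choose permitted sets so that every wire is served at one or both of its ends.

\section{Hardness of Connected Assembly Partitioning}\label{sec:hard}

In this section we prove the following theorem.

\begin{theorem}\label{thm:hard}
Given a network of width $w$ and depth $h\ge3$, one can construct in polynomial time an assembly of $O(w^2h)$ unit-grid squares and an assembly of $O(wh)$ axis-parallel rectangles, each of which has a connected partition if and only if the network is satisfiable.
\end{theorem}

The interlocking hooks and enclosing blockers are adapted from~\cite{AAGH}, and the ring below is a variant of their clause gadget. The saving comes from the layout, whose height depends only on the width of the network.

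\subsection{The Unit-Grid Square Construction}

We write $(x,y)$ for the square in column $x$ and row $y$. List the gates layer by layer, reversing the order of the gates and of their ports in every even layer. The gadget of the $i$th gate, for $i=0,1,\dots$, occupies columns $24i,\dots,24i+18$. Let $x_{\max}$ be the last column of the last gadget.

Gates of odd layers have their outputs on the upper side and their inputs on the lower side. In even layers the sides are exchanged. Thus the wires between two consecutive layers form a nested family of at most $2w$ arcs on one side, and different families on the same side span disjoint ranges of columns.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.19,line width=1.3pt]
\fill[gray!40] (-2,8.5) rectangle (8.5,11) (9.5,8.5) rectangle (20,11);
\fill[gray!40] (-2,-8.5) rectangle (2.5,-11) (3.5,-8.5) rectangle (14.5,-11) (15.5,-8.5) rectangle (20,-11);
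\draw (0,-3) rectangle (18,3);
\draw[red] (7,3)--(7,-1)--(9.4,-1) (11,-3)--(11,1)--(8.6,1);
\draw[blue] (0,5)--(14.4,5) (18,5)--(16,5)--(16,7)--(13.6,7);
\foreach \x in {0,6,12} {\draw[blue] (\x,-5)--++(2.4,0) (\x+6,-5)--++(-2,0)--++(0,-2)--++(-2.4,0);}
\foreach \x in {0,18} {\draw (\x,3)--(\x,8.5); \fill (\x,5) circle (.5);}
\foreach \x in {0,6,12,18} {\draw (\x,-3)--(\x,-8.5); \fill (\x,-5) circle (.5);}
\end{tikzpicture}
\caption{A ring gadget with one upper and two lower ports. Lines stand for paths of squares. Dots are anchors, hooks are colored, and the slabs are gray.}\label{fig:ring}
\end{figure}

\paragraph{The gate gadgets.}
Within a gadget we number the columns $0,\dots,18$; see Figure~\ref{fig:ring}. A \emph{hook} is a path of squares whose only adjacency with the rest of the assembly is between its first square and a square called its \emph{base}. Its last square is its \emph{tip}.

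The \emph{body} of a \gate{pass}, \gate{copy}, \gate{and}, or \gate{drop} gadget is the \emph{bar} $(0,0),\dots,(18,0)$. A \gate{test} or \gate{zero} gadget has no body. The body of an \gate{or} or \gate{choice} gadget is the \emph{ring} of squares along the boundary of $[0,18]\times[-3,3]$, together with two hooks. If the side with a single port is the upper one, these hooks are
\begin{align*}
&(7,2),(7,1),(7,0),(7,-1),(8,-1),(9,-1)&&\text{with base }(7,3),\\
&(11,-2),(11,-1),(11,0),(11,1),(10,1),(9,1)&&\text{with base }(11,-3).
\end{align*}
Otherwise we reflect them in row $0$.

We describe the rest of the upper side only. The lower side is built by the same rules, reflected in row $0$. Each port has a column and two \emph{legs}. A single port has column $9$ and legs in columns $0$ and $18$. Two ports have columns $3$ and $15$, and legs in columns $0,6$ and $12,18$, respectively. A leg is a vertical path of squares that starts in row $8$ and descends until it touches the body, or to row $5$ if there is no body. Its square in row $5$ is an \emph{anchor}.

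\paragraph{The complete construction.}
For every two consecutive upper legs of the whole assembly, in columns $p<q$, add the hooks
\begin{align*}
&(p+1,5),\dots,(q-4,5)&&\text{with base }(p,5),\\
&(q-1,5),(q-2,5),(q-2,6),(q-2,7),(q-3,7),(q-4,7)&&\text{with base }(q,5).
\end{align*}
There is room for them because $q\ge p+6$.

Let $y_{\max}=4w+10$. The upper \emph{slab} consists of the squares of $[-2,x_{\max}+2]\times[9,y_{\max}]$, with one \emph{slit} removed for each upper wire. If the wire is the $j$th from the inside in its family and its ports have columns $a<b$, then its slit runs from $(a,9)$ up to $(a,9+2j)$, across to $(b,9+2j)$, and down to $(b,9)$. The slits divide the slab into connected pieces. The two legs of a port are attached to the two pieces that border its slit.

Finally, the upper \emph{cap} is a hook based at the leftmost upper anchor. It runs left to $(-4,5)$, up to $(-4,y_{\max}+2)$, right to $(x_{\max}+4,y_{\max}+2)$, down to $(x_{\max}+4,5)$, and left to its tip $(x_{\max}+2,5)$.

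The resulting assembly $A$ occupies $O(wh)$ columns and $O(w)$ rows.

\begin{lemma}\label{lem:anchors}
Let $S$ be a connected partition of $A$. Then every hook lies on the same side of the partition as its base. All upper anchors are in $S$, and all lower anchors are in $\compl S$.
\end{lemma}

\begin{proof}
If the partition cuts an edge along a hook, or between a hook and its base, then this edge is a bridge of $\G$. So one of $S,\compl S$ is a final portion of the hook. This is impossible, since every tip has a square of the upper slab above it and a square of the lower slab below it.

The set $S$ contains the top square of some column, and this square belongs to the upper cap. Hence the leftmost upper anchor is in $S$. If the anchor $(p,5)$ is in $S$ and the next leg is in column $q$, then the tip $(q-4,5)$ is in $S$. So are the tip $(q-4,7)$ above it and that tip's base $(q,5)$. Induction gives all the upper anchors, and the lower side is symmetric.
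\end{proof}

\begin{lemma}\label{lem:sound}
If $A$ has a connected partition $S$, then the network is satisfiable.
\end{lemma}

\begin{proof}
The \emph{core} of a gadget consists of its squares in rows $-4,\dots,4$. Let a gate serve an upper port if $S$ contains a path through the core that joins two upper anchors on opposite sides of the port's column. Treat lower ports in the same way, with $\compl S$ in place of $S$.

Consider an upper wire with port columns $a<b$; lower wires are symmetric. Call an upper anchor \emph{inner} if its column is between $a$ and $b$, and \emph{outer} otherwise. Both kinds exist. By Lemma~\ref{lem:anchors}, $S$ contains a path from an inner to an outer anchor that meets no other anchor. Such a path cannot pass through a hook, and no piece of the slab is attached to legs of both kinds. So it passes through a core, and the wire is served.

It remains to check that the served sets are permitted. A gadget with no body serves nothing. A bar with ports on both sides has a single port on at least one side. A path serving that port contains the whole bar, so no port of the other side is served.

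Now suppose that a ring serves all three ports, the single port being the upper one, say. The upper path contains $(0,3)$ and $(18,3)$. The lower paths avoid these squares, so $(3,-3)$ and $(15,-3)$ are in $\compl S$. Hence the upper path follows the top of the ring, and $(7,3)\in S$. Lemma~\ref{lem:anchors} and the two tips in column $9$ give $(11,-3)\in S$. But this square is separated from the upper anchors by $(3,-3)$, $(15,-3)$, and the lower anchors, all of which are in $\compl S$. This contradicts the connectivity of $S$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the network is satisfiable, then $A$ has a connected partition that contains all squares above row $8$ and no square below row $-8$.
\end{lemma}

\begin{proof}
Choose maximal permitted sets that together serve every wire. Put the upper slab, the upper legs, and the hooks based at upper anchors into $S$, and put their lower counterparts into $\compl S$.

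A gate with a bar serves all the ports of one side. Put the bar into $S$ if this is the upper side, and into $\compl S$ otherwise. Next consider a ring with a single upper port; the reflected case is symmetric. If it serves both lower ports, put the whole body into $\compl S$. Otherwise it serves the upper port and one lower port. Put the seven squares of row $-3$ that join the legs of that lower port into $\compl S$, and the rest of the body into $S$.

In every column the squares of $S$ lie above those of $\compl S$, so $S$ is a partition. The legs of each served upper port are joined within $S$. Hence the pieces on the two sides of every upper slit are joined, and the whole upper slab lies in one component of $S$. Every other square of $S$ is joined to this slab through a leg. So $S$ is connected, and by symmetry so is $\compl S$.
\end{proof}

\subsection{The Rectangle Construction}

Rows $-8,\dots,8$ of $A$ contain $O(wh)$ squares, which we keep as parts. The other squares form a rectilinear region with $O(wh)$ corners. We cut this region into $O(wh)$ rectangles by vertical segments through its corners. A connected partition of the new assembly is also a connected partition of $A$. Conversely, the partition of Lemma~\ref{lem:complete} divides no rectangle. Together with Lemma~\ref{lem:sound}, this proves Theorem~\ref{thm:hard}. Taking $w,h=O(m)$ from Lemma~\ref{lem:network}, we obtain the following.

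\begin{corollary}\label{cor:hard}
Suppose that the existence of a connected partition of size $k$ can be decided in $2^{o(\sqrt k)}n^{O(1)}$ time for axis-parallel rectangles, or in $2^{o(k^{1/3})}n^{O(1)}$ time for unit-grid squares. Then \textsc{3-SAT} with $m$ clauses can be solved in $2^{o(m)}$ time.
\end{corollary}

\section{Subexponential Parameterized Algorithm}\label{sec:poly}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
A planar assembly of $n$ polygons with $N$ vertices in total can be preprocessed in $N^{O(1)}$ time so that, for any $1\le k<n$, a deterministic algorithm finds a connected partition of size exactly $k$, or reports that there is none, in $2^{O(\sqrt k)}n^{O(1)}$ time.
\end{theorem}

\subsection{Preliminaries}

As in~\cite{AAGH}, we draw $\G$ in the plane with each vertex in the interior of its part. Each edge runs through the interiors of its two parts and passes between them at an inner point of a shared segment. A vertical line is \emph{generic} if it contains no polygon vertex, and we place the vertices of $\G$ on generic lines.

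A part $P'$ \emph{blocks} a part $P$ if some generic line, followed upward, meets $P'$ next after leaving $P$. A set $\emptyset\ne S\subsetneq A$ is a partition if and only if it contains every part that blocks one of its members. The drawing and the blocking relation can be computed in $N^{O(1)}$ time.

Recall that in a connected plane graph both sides of a nontrivial cut are connected if and only if the duals of the cut edges form a single cycle. All edges of such a cut lie in one block.

\paragraph{Reduction to one block.}
If $\G$ is disconnected, only its components can be connected partitions, and we test them directly. Otherwise we try each block $B$ of $\G$. A bridge gives two candidates, which we also test directly. For any other block, each component of $\G-E(B)$ contains one vertex of $B$ and is not divided by the cut. We glue this component into a single part, whose \emph{weight} is the number of its original parts. The new parts have connected interiors, and their adjacency graph is $B$, with the inherited drawing.

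We may thus assume that $\G$ is 2-connected and that we seek a connected partition of weight $k$. Such a partition has at most $k$ parts. Every face $f$ of $\G$ is now bounded by a simple cycle, whose vertex set we denote by $V(f)$.

\paragraph{A condition on faces.}
Call $I\subseteq V(f)$ \emph{admissible} if it is an interval of this cycle, possibly empty or full, and contains every part of $V(f)$ that blocks a member of $I$. The next lemma replaces both connectivity constraints by local ones.

\begin{lemma}\label{lem:local}
A set $\emptyset\ne S\subsetneq A$ is a connected partition if and only if $S\cap V(f)$ is admissible for every face $f$.
\end{lemma}

\begin{proof}
If $S$ is a connected partition, its cut is dual to a cycle. So every face has zero or two cut edges, and admissibility follows.

For the converse, we first observe that if $P'$ blocks $P$, then $P$ and $P'$ lie on a common face. Consider the vertical segment between them. If it is a single point, the two parts are adjacent. Otherwise it avoids the drawing and lies in a face $f$. Extend it inside $P$, toward the vertex of $P$, until it first meets the drawing. It does so at that vertex or on an incident edge, so $P\in V(f)$. Likewise $P'\in V(f)$. Admissibility therefore implies that $S$ is a partition.

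Every face has zero or two cut edges, so the dual of the cut is a union of vertex-disjoint cycles. It suffices to show that each of them passes through the outer face. Suppose that a cycle $\gamma$ does not, and view it as a Jordan curve. Removing the two cut edges from the boundary of a face on $\gamma$ leaves one path inside $\gamma$ and one outside, neither of which contains a cut edge. The outside paths join into a closed walk $\omega$ that lies entirely in $S$ or entirely in $\compl S$. The inner endpoint $v$ of any edge crossed by $\gamma$ lies on the other side of the partition.

The faces on $\gamma$ are bounded, so $\gamma$ can be deformed across them into $\omega$ without passing over $v$. Hence $\omega$ winds around $v$ and meets both vertical rays from $v$. The generic line through $v$ thus meets a part of $S$ below a part of $\compl S$, a contradiction.
\end{proof}

\paragraph{Nodes and links.}
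A \emph{node} is a part or a face, and a \emph{link} is a pair $(P,f)$ with $P\in V(f)$. Let $E$ be the set of all $O(n)$ links, and let $E(u)$ be the set of links at a node $u$. For a part $P$ put $\I_P=\{\emptyset,E(P)\}$. For a face $f$ let $\I_f$ be the family of admissible intervals, viewed as subsets of $E(f)$.

A set $X\subseteq E$ is \emph{feasible} if $X\cap E(u)\in\I_u$ for all nodes $u$. Assign the weight of each part to one of its links, and weight zero to the others. By Lemma~\ref{lem:local}, our task is to find a feasible set of weight $k$.

\paragraph{A geometric layout.}
By the circle packing theorem, every simple plane triangulation with $\nu$ vertices is the contact graph of interior-disjoint discs that realize its embedding, with the three outer discs of radius $1$. All radii in this packing are at least $\nu^{-O(\nu)}$~\cite{DLQ}. Its centers and radii can be approximated within $\varepsilon$, deterministically, in time polynomial in $\nu$ and $\log(1/\varepsilon)$~\cite{Moh93,Moh97}. We use the following consequence. The discs are unrelated to the actual positions of the parts.

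\begin{lemma}\label{lem:layout}
In $n^{O(1)}$ time one can compute interior-disjoint discs $D_u$ of radii $r_u\ge1$ for the nodes, and points $p_e$ for the links, all with rational data, such that
\begin{enumerate}
\item[(L1)] $\|p_e-p_{e'}\|_\infty\ge1$ for $e\ne e'$;
\item[(L2)] $\dist(p_e,D_u)\le1$ for $e\in E(u)$;
\item[(L3)] for every face $f$ and every half-plane with axis-parallel boundary, the links of $E(f)$ whose points lie in the half-plane form a cyclic interval.
\end{enumerate}
\end{lemma}

\begin{proof}
The links and the edges of $\G$ form a simple triangulation on the nodes. Scale its packing so that all radii are at least $100$. Each link corresponds to a point of tangency. These points are more than $10$ apart, because three interior-disjoint discs of radius at least $100$ cannot all meet a disc of radius $10$.

Approximate the radii, and the coordinates of the centers and tangency points, within $\delta=1/(20|E|)$. Reduce each approximate radius by $3\delta$. The resulting disc $D_u$ lies in the true disc, and every point of the true disc is within $6\delta$ of $D_u$.

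Sort the approximate $x$-coordinates of the tangency points, cut the list at every gap larger than $2\delta$, and replace each coordinate by the smallest one in its group. Do the same for $y$. This defines the points $p_e$ and changes each coordinate by at most $1/10$, so (L1) and (L2) hold. Every strict inequality between two new $x$-coordinates, or two new $y$-coordinates, also holds for the true ones. The true tangency points of $E(f)$ lie on a circle in their cyclic order, which gives (L3).
\end{proof}

\subsection{Overall algorithm}

A \emph{cluster} is a nonempty set consisting of all links whose points lie in some axis-parallel rectangle. There are $O(n^4)$ clusters. An axis-parallel line that avoids the points of a cluster, and has some of them on each side, \emph{splits} it into two clusters. A \emph{hierarchy} is obtained by splitting $E$ recursively down to single links.

For a cluster $Q$, a set $Y\subseteq Q$, and a node $u$, let
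\[
\rho_u(Y)=\{\,I\setminus Q : I\in\I_u,\ I\cap Q=Y\cap E(u)\,\}
\]
be the family of ways to complete $Y$ at $u$. The \emph{signature} of $Y$ is the tuple $\sigma_Q(Y)=(\rho_u(Y))_u$, which is computable in polynomial time. The following lemma says that few signatures suffice.

\begin{lemma}\label{lem:lists}
In $2^{O(\sqrt k)}n^{O(1)}$ time one can compute, for every cluster $Q$, a list $\Sigma(Q)$ of $2^{O(\sqrt k)}$ tuples with the following property. For every feasible set $X$ of weight $k$ there is a hierarchy in which every cluster $Q$ satisfies $\sigma_Q(X\cap Q)\in\Sigma(Q)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:lists}]
For each cluster $Q$, each $\sigma\in\Sigma(Q)$, and each $0\le j\le k$, we store at most one set $Y\subseteq Q$ of signature $\sigma$ and weight $j$. We process the clusters by increasing size. For a single link we try both subsets. For a larger cluster we try each of its $O(n)$ splits $Q_1,Q_2$, and each union of a set stored for $Q_1$ with a set stored for $Q_2$. At the end we look for a feasible set of weight $k$ among those stored for $E$. This takes $2^{O(\sqrt k)}n^{O(1)}$ time.

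Let $Y_1\subseteq Q_1$ and $Y_2\subseteq Q_2$. A set $J\subseteq E(u)\setminus Q$ completes $Y_1\cup Y_2$ at $u$ if and only if $J\cup(Y_2\cap E(u))$ completes $Y_1$ at $u$. So $\sigma_Q(Y_1\cup Y_2)$ is unchanged when $Y_1$ is replaced by a set with the same signature in $Q_1$, and likewise for $Y_2$.

Now let $X$ be feasible of weight $k$. By induction on its hierarchy, each cluster $Q$ of the hierarchy stores a set with the signature and weight of $X\cap Q$. For $Q=E$ this set is feasible.
\end{proof}

The hierarchy depends on the unknown solution and need not be balanced. The algorithm never has to identify it, since it processes all clusters.

\subsection{Listing the signatures}

Fix a cluster $Q$. Let $\bb(Q)$ be the bounding box of its points, and let $s=s(Q)$ be the length of its longer side. For a single link put $s=1$. By (L1), $s\ge1$ in all cases. A disc $D_u$ within distance $5s$ of $\bb(Q)$ contains a disc of radius $\min(r_u,s)$ that lies entirely within distance $7s$ of the box. Comparing areas gives
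\begin{equation}\label{eq:area}
\sum_{u:\ \dist(D_u,\bb(Q))\le5s}\min(r_u,s)^2=O(s^2).
\end{equation}

A \emph{boundary node} has links both in $Q$ and outside $Q$. At any other node $u$, the family $\rho_u(X\cap Q)$ is the same for all feasible $X$: it is $\{\emptyset\}$ if $E(u)\subseteq Q$, and $\I_u$ if $E(u)\cap Q=\emptyset$. We call this its \emph{default} value.

\begin{lemma}\label{lem:values}
For a face $f$ and an integer $\ell\ge1$, the set $R_{f,\ell}=\{\rho_f(I\cap Q): I\in\I_f,\ |I|=\ell\}$ has at most $18\ell$ elements.
\end{lemma}

\begin{proof}
By (L3), membership in $Q$ changes at most eight times around $f$. At most $16$ links are next to a change, and at most $16\ell$ intervals of length $\ell$ contain one of them. Any other interval $I$ is either disjoint from $Q$, in which case the value is $\rho_f(\emptyset)$, or lies in $Q$ together with its neighboring links. In the latter case $I$ is the only interval whose intersection with $Q$ is $I$, so the value is $\{\emptyset\}$.
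\end{proof}

\paragraph{Descriptions.}
Let $\kappa=\lceil\sqrt k\,\rceil$. A node $u$ is \emph{near} $Q$ if
\[
\dist(D_u,\partial\bb(Q))\le5\min(r_u,s).
\]
A \emph{description} consists of a set $T$ of near nodes and, for each face $f\in T$, an integer $\ell_f\ge1$ and an element of $R_{f,\ell_f}$. For parts we put $\ell_u=1$. The \emph{price} of the description is $\sum_{u\in T}\pi_Q(u)$, where
\[
\pi_Q(u)=\bigl\lceil\sqrt{\ell_u}\,\bigr\rceil+\frac{s(Q)}{\kappa\,r_u}.
\]
Thus small discs, of which there may be many, are expensive.

A description \emph{encodes} a tuple as follows. Let $X_T$ be the set of all links at the parts in $T$. A face in $T$ receives its chosen element. Any other boundary node $u$ receives $\rho_u(X_T\cap Q)$, and all remaining nodes receive their default values. We let $\Sigma(Q)$ consist of the tuples encoded by descriptions of price at most $C\kappa$, where $C$ is the absolute constant given by Lemma~\ref{lem:cheap} below.

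\begin{lemma}\label{lem:count}
There are $2^{O(\kappa)}$ descriptions of price at most $C\kappa$, and they can be listed in $2^{O(\kappa)}n^{O(1)}$ time.
\end{lemma}

\begin{proof}
For $r\le s$, the near discs with radius in $[r,2r)$ lie within distance $14r$ of $\partial\bb(Q)$. This region has area $O(sr)$, so there are $O(s/r)$ such discs. By~\eqref{eq:area}, only $O(1)$ near discs have radius at least $s$. Summing a geometric series, $O(s/r)$ near discs have radius at least $r$.

Put $z_u=s/(\kappa r_u)$. For every integer $j\ge1$, it follows that $O(j\kappa)$ near nodes satisfy $z_u\le j$. Therefore
\[
\sum_{u\text{ near}}e^{-z_u}\le\sum_{j\ge1}e^{1-j}\,O(j\kappa)=O(\kappa).
\]
Let $c=\sum_{\ell\ge1}18\ell e^{-\sqrt\ell}$, a finite constant. By Lemma~\ref{lem:values}, the sum of $e^{-\text{price}}$ over all descriptions is at most
\[
\prod_{u\text{ near}}\bigl(1+c\,e^{-z_u}\bigr)=e^{O(\kappa)}.
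\]
Each description of price at most $C\kappa$ contributes at least $e^{-C\kappa}$ to this sum, which gives the bound. Deleting a node from a description lowers its price, so backtracking lists these descriptions in polynomial time each.
\end{proof}

\subsection{Choosing the hierarchy}

Fix a feasible set $X$ of weight $k$, and let $S$ be the corresponding set of parts. Put $\ell_f=|S\cap V(f)|$ for each face $f$. From now on prices refer to these values. A node is \emph{active} if it is a part of $S$ or a face with $\ell_f\ge1$. If $\ell_f=1$, the unique part in $S\cap V(f)$ is the \emph{owner} of $f$.

There may be far more than $k$ active faces, since one part can lie on many faces. We therefore let a part stand in for the small faces that it owns. \emph{Mark} the parts of $S$, the faces with $\ell_f\ge2$, and the faces with $\ell_f=1$ whose disc is larger than that of their owner. Let $K$ be the set of marked nodes. Then
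\begin{equation}\label{eq:marked}
|K|\le\sum_{u\in K}\ell_u=O(k).
\end{equation}
Indeed, $S$ induces at most $3k$ edges, each of them lies on two faces, and a face with $\ell_f\ge2$ contains at least $\ell_f/2$ of them. Moreover, by (L2) the discs of the faces owned by $P$ are within distance $2\le2r_P$ of $D_P$. Comparing areas shows that only $O(1)$ of them are larger than $D_P$.

Say that a line $\lambda$ splitting a cluster $Q$ \emph{hits} a marked node $u$ if
\[
\dist(D_u,\bb(Q))\le5s(Q)\qquad\text{and}\qquad\dist(D_u,\lambda)\le5r_u.
\]

\begin{lemma}\label{lem:line}
Every cluster $Q$ with at least two links is split by a line for which the sum of $\pi_Q(u)$ over the hit nodes is $O(\kappa)$.
\end{lemma}

\begin{proof}
Choose $\lambda$ perpendicular to the longer side of $\bb(Q)$, through a uniformly random point of that side. It splits $Q$ with probability $1$. Let $K'$ be the set of marked nodes whose discs are within distance $5s$ of the box. A node $u\in K'$ is hit with probability at most $12\min(r_u,s)/s$. The expected sum is therefore at most
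\[
12\sum_{u\in K'}\frac{\min(r_u,s)}{s}\bigl\lceil\sqrt{\ell_u}\,\bigr\rceil+\frac{12|K|}{\kappa}
\le24\Bigl(\sum_{u\in K'}\frac{\min(r_u,s)^2}{s^2}\Bigr)^{1/2}\Bigl(\sum_{u\in K}\ell_u\Bigr)^{1/2}+\frac{12|K|}{\kappa},
\]
by the Cauchy--Schwarz inequality. This is $O(\kappa)$ by~\eqref{eq:area} and~\eqref{eq:marked}.
\end{proof}

Build a hierarchy by always splitting along a line given by Lemma~\ref{lem:line}.

\begin{lemma}\label{lem:cheap}
There is an absolute constant $C$ such that, for every cluster $Q$ of this hierarchy, $\sigma_Q(X\cap Q)$ is encoded by a description of price at most $C\kappa$.
\end{lemma}

\begin{proof}
Consider each active boundary node $u$ of $Q$. If $u$ is marked or $r_u\ge s(Q)$, put $u$ into $T$. Otherwise $u$ is a face with an owner, and we put the owner into $T$. For each face $f\in T$ choose the element $\rho_f(X\cap Q)\in R_{f,\ell_f}$.

\emph{The encoded tuple.}
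A boundary part is in $T$ if and only if it is in $S$. A boundary face outside $T$ is either inactive or has its owner in $T$. In all these cases $X_T$ and $X$ agree on the links of the node. So the encoded tuple is $\sigma_Q(X\cap Q)$.

\emph{Nearness and price.}
The cluster $Q$ is cut out of $E$ by one half-plane for each of its proper ancestors. Among half-planes with the same orientation, only the last one matters. So there are at most four ancestors whose lines together separate $Q$ from all other links.

Let $u$ be an active boundary node, with links $e\in Q$ and $e'\notin Q$. The segment $p_ep_{e'}$ meets $\partial\bb(Q)$. It also meets the line $\lambda'$ of one of those ancestors, say $Q'$, and its endpoint $p_e$ lies in $\bb(Q')$. Note that $s(Q)\le s(Q')$. By (L2) and convexity, the whole segment is within distance $1\le\min(r_u,s(Q))$ of $D_u$. Hence $u$ is near $Q$, and if $u$ is marked, then it is hit by $\lambda'$.

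Suppose that $u$ was replaced by its owner $P$. Then $r_u\le\min(r_P,s(Q))$, and the whole segment is within distance $1+2r_u+2\le5r_u$ of $D_P$. So $P$ is near $Q$ and is hit by $\lambda'$.

Thus all nodes of $T$ are near $Q$, and each marked node of $T$ is hit by one of at most four lines. Since $\pi_Q\le\pi_{Q'}$ for every ancestor $Q'$, the marked nodes have total price $O(\kappa)$. The unmarked nodes of $T$ have $\ell_u=1$ and $r_u\ge s(Q)$. Each has price at most $2$, and by~\eqref{eq:area} there are $O(1)$ of them.
\end{proof}

Lemmas~\ref{lem:count} and~\ref{lem:cheap} prove Lemma~\ref{lem:lists}, and so complete the proof of Theorem~\ref{thm:main}.

\section{A Faster Partitioning Algorithm for Grid Square Assemblies}\label{sec:grid}

A subassembly of $k$ squares has at most $k^{2/3}$ columns that contain more than $k^{1/3}$ of its squares. In this section we exploit this by treating everything that the cut does on one vertical grid line as a single object.

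\begin{theorem}\label{thm:grid}
Given a grid square assembly of $n$ squares and an integer $1\le k<n$, a deterministic algorithm finds a connected partition of size exactly $k$, or reports that there is none, in $2^{O(k^{1/3}\log k)}n^{O(1)}$ time.
\end{theorem}

As before, we may assume that $A$ is connected. Place the corners of the squares at integer points, and draw $\G$ with straight edges between their centers. A unit lattice edge is \emph{solid} if both cells beside it belong to $A$, and \emph{free} otherwise. The solid edges are the duals of the edges of $\G$. Two lattice points lie in the same face of $\G$ if and only if a path of free edges joins them.

\paragraph{Windows and routes.}
A \emph{window} is a lattice rectangle $\Omega$ with sides of length at most $k$ that contains a square of $A$ and has no square of $A$ above it in its columns. There are $O(nk^4)$ windows, and we try each. The top side of a window consists of free edges in the outer face.

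A lattice walk is \emph{monotone} if it never steps left. The \emph{cost} of a horizontal edge in $\Omega$ is the number of squares of $A$ above it, and vertical edges have cost zero. A \emph{route} is a monotone walk $L$ in $\Omega$ from the top left corner to the top right corner. Its cost is the size of the set $S(L)$ of squares above it. The route is \emph{proper} if its steps along solid edges end in pairwise distinct faces.

\begin{lemma}\label{lem:route}
If $L$ is a proper route of cost $k$, then $S(L)$ is a connected partition. Conversely, every connected partition $S$ of size $k$ equals $S(L)$ for a proper route $L$ in some window.
\end{lemma}

\begin{proof}
Since $0<k<n$, the set $S(L)$ is a partition and its cut is nonempty. The duals of its cut edges lie on $L$, and they form a union of cycles of the dual graph. The solid edges of a proper route form a closed dual walk with no repeated face. So the cut is dual to a single cycle.

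Conversely, the bounding box $\Omega$ of $S$ is a window, and $S$ meets each of its columns. Let the \emph{shadow} of $S$ be the union of the cells of $\Omega$ that belong to $S$ or lie above a square of $S$. It contains no square of $\compl S$. Its boundary, without the top side, is a route $L$ with $S(L)=S$. This route traverses the dual of each cut edge once and uses no other solid edge. These duals form a cycle, so $L$ is proper.
\end{proof}

\paragraph{A labeling problem.}
Fix a window $\Omega$, and take a finite grid that contains $A$ and $\Omega$ with a margin. Delete the solid edges not contained in $\Omega$. Contract each connected component of the graph induced by the points outside $\Omega$ into one \emph{exterior} vertex, and discard those with no neighbor in $\Omega$. The result is a connected planar graph $Z$ with $O(k^2)$ vertices. The vertices of $Z$ that belong to one face of $\G$ are still connected by free edges.

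A \emph{passage} of a bounded face $f$ is a triple $(e,e',c)$ with the following properties. The \emph{entry} $e$ and the \emph{exit} $e'$ are directed solid edges in $\Omega$, neither pointing left, and $e$ ends in $f$. Some monotone walk of free edges in $\Omega$ leads from the head of $e$ to the tail of $e'$, and $c\le k$ is the total cost of $e$ and this walk. Passages of the outer face are defined in the same way with two walks, one from the head of $e$ to the top right corner and one from the top left corner to the tail of $e'$. There are $O(k^5)$ passages. They can be listed in polynomial time by graph search on pairs of a lattice point and an accumulated cost.

We label each vertex of $Z$ either as \emph{blank} or with a passage of its face. A labeling is \emph{consistent} if
\begin{itemize}
\item the vertices of the outer face are not blank;
\item the two ends of every free edge have the same label;
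\item a directed solid edge is the exit in the label of its tail if and only if it is the entry in the label of its head.
\end{itemize}
The cost of a consistent labeling is the sum of the values $c$ over the non-blank faces. We charge the value of each face to one fixed vertex of that face.

A proper route of cost $k$ gives a consistent labeling of cost $k$, in which the faces that it does not visit are blank. Conversely, in a consistent labeling, following the exits permutes the non-blank faces. The cycle of this permutation through the outer face gives a proper route. Any other cycle gives a closed monotone walk, which has no horizontal step and hence cost zero. So it suffices to find a consistent labeling of cost $k$.

\paragraph{Patches.}
A \emph{patch} is a labeled connected set of vertices of $Z$ of one of four kinds:
\begin{enumerate}
\item[(i)] all vertices of the outer face, labeled with one passage;
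\item[(ii)] all vertices of a sequence of distinct bounded faces, each labeled with one passage, where the exit of each face is the entry of the next and all entries end on the same vertical line;
\item[(iii)] a vertical run of consecutive lattice points in $\Omega$, all blank;
\item[(iv)] a single blank exterior vertex.
\end{enumerate}
In (ii), the walk from the head of the first entry to the head of the last entry stays on the vertical line. It repeats no solid edge, because the faces are distinct. So it crosses exactly the solid edges between those two points, in order, and the patch is determined by its first and last passages. Hence there are $k^{O(1)}$ patches, and we can list them.

\begin{lemma}\label{lem:tw}
If $A$ has a connected partition of size $k$, then for some window there is a consistent labeling of cost $k$ that is a disjoint union of patches, such that contracting the patches turns $Z$ into a graph of treewidth $O(k^{1/3})$.
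\end{lemma}

\begin{proof}
Let $S$ be the partition. Take the route $L$ along its shadow from Lemma~\ref{lem:route}, and the labeling that $L$ gives. The outer face is one patch $o$. Group the bounded faces visited by $L$ according to the vertical line on which their entries end. Since $L$ is monotone, each group is a patch. Divide the blank vertices into maximal vertical runs and single exterior vertices. Let $M$ be the planar graph obtained by contracting all these patches, and let $U$ be the set of non-blank patches.

Every vertical lattice line of $\Omega$ meets $L$, and no point of $L$ is blank. So every blank run is adjacent to a member of $U$, and \emph{every vertex of $M$ is within distance $2$ of $U$}.

Next, a patch $P\in U\setminus\{o\}$ contains a point $p$ of $L$ on its own vertical line. Walk from $p$ straight up to the top side of $\Omega$, which lies in $o$. The current patch changes only at solid edges. The walk stays in the closed shadow, so each of these edges is a side of a square of $S$. Different patches have different lines, and each square has two vertical sides. Hence
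\begin{equation}\label{eq:depth}
\sum_{P\in U}\dist_M(o,P)\le2k.
\end{equation}

We now use a theorem of Fomin, Golovach, and Thilikos~\cite{FGT}; see also~\cite[Section~7.7]{Book}. It states that a connected planar graph of treewidth at least $9g+5$ can be contracted to the graph $\Gamma_g$. This graph is the $g\times g$ grid with parallel diagonals added in its cells, and with one corner joined to all border vertices.

Suppose that $M$ contracts to $\Gamma_g$ with $g\ge100$. Then $\Omega(g^2)$ grid vertices are at $\ell_\infty$-distance at least $g/10$ from both the border and the image of $o$. Their graph distance from that image is also at least $g/10$. Contraction does not increase distances, so each of them is within distance $2$ of the image of a member of $U$. One member accounts for at most $25$ of them. Thus $\Omega(g^2)$ members of $U$ are at distance at least $g/10-2$ from $o$ in $M$. By~\eqref{eq:depth}, $g^3=O(k)$.
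\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $t=O(k^{1/3})$ be the bound of Lemma~\ref{lem:tw}. The graph $M$ is unknown, so we search for the patches and a decomposition together, following the recursion of Arnborg, Corneil, and Proskurowski~\cite{ACP}.

A \emph{state} $(\X,W)$ consists of a set $\X$ of at most $t$ disjoint patches and a component $W$ of $Z-\bigcup\X$. There are $k^{O(t)}$ states. For each state and each cost up to $k$, we store at most one labeling of $W$ of that cost which, together with $\X$, meets the consistency conditions at all vertices of $W$ and all edges incident to $W$.

Process the states by increasing $|W|$. For a state $(\X,W)$, try every patch $P\subseteq W$ that meets the conditions within $P$ and between $P$ and $\X$. For each component $W'$ of $W-P$, let $\X'$ be the set of patches of $\X\cup\{P\}$ adjacent to $W'$. Discard $P$ if some $\X'$ has more than $t$ members. Otherwise combine $P$ with the labelings stored for the states $(\X',W')$, using a subset-sum table for the costs. No edge joins two of the components, so all stored labelings meet the required conditions. In particular, those stored for $(\emptyset,V(Z))$ are consistent. The time per window is $k^{O(t)}$, plus $n^{O(1)}$ to construct $Z$.

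It remains to show that a solution is found if one exists. Take the window, the patches, and the graph $M$ of Lemma~\ref{lem:tw}. Since $M$ has treewidth at most $t$, the reverse of an optimal elimination order has the following property: for each vertex $P$, the component of $P$ in the subgraph induced by $P$ and the later vertices has at most $t$ neighbors outside it. Start at $(\emptyset,V(Z))$, and always choose the earliest of these patches in the current set $W$. Patches are connected, so every set $W$ that arises is the union of the patches of one such component. Hence no choice is discarded. By induction, each of these states stores a labeling whose cost equals that of the solution on $W$. In particular, a consistent labeling of cost $k$ is found.
\end{proof}

\section{Conclusion}

We have reduced the exponent for connected assembly partitioning from $O(k)$ to $O(\sqrt k)$ for arbitrary polygons, and to $O(k^{1/3}\log k)$ for unit-grid squares. The first bound matches the reduction of Corollary~\ref{cor:hard}. The second misses it by a factor $\log k$, which we were unable to remove. This factor is the cost of naming a patch. The pricing of Section~\ref{sec:poly} does not apply directly, because the candidate patches overlap and so do not form one planar graph that could be laid out in advance.

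We have not optimized the polynomial factors, and the one in Theorem~\ref{thm:main} is larger than the quadratic factor of~\cite{AAGH}. It would be interesting to combine the exponent $O(\sqrt k)$ with a near-linear dependence on the input size.

\end{document}
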